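\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{A Converse to the Extension Theorems of MacWilliams and Witt for Binary Codes}
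\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
In 1980 Goldberg asked which linear groups over a finite field have the local-global property, or equivalently, which weights satisfy the MacWilliams extension theorem. The problem is solved here for completely reducible groups over $\F_2$. Such a group has the property if and only if it is a direct product of groups from five explicit families. In particular, suppose that a binary weight satisfies the extension theorem, has an irreducible isometry group, and takes at least three values on nonzero vectors. Then it is equivalent to the Hamming weight on an even-weight code or to the norm of a quadratic field extension. The classification of finite simple groups is not used.

\smallskip
{\bf Keywords:} MacWilliams extension theorem, local-global property, Witt's theorem, transvections

\smallskip
{\bf MSC (2020):} 94B05, 20H30, 20B25

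\section{Introduction}

MacWilliams~\cite{MacW} proved that a linear map between codes which preserves the Hamming weight is induced by a monomial matrix. Witt's theorem makes the same kind of assertion for quadratic forms: an isometry between subspaces of a nondegenerate quadratic space is induced by an orthogonal matrix. In both cases there is a group $G$ such that any linear map on a subspace which keeps each vector in its $G$-orbit is the restriction of a single element of $G$. Following Barra and Gluesing-Luerssen~\cite{BG}, we call this the local-global property.

Goldberg~\cite{Gol} asked for all groups with this property and for the weights that they preserve. The question is taken up as Question~2.4 and Problem~2.5 of~\cite{BG}, and much is known about particular families. Wood~\cite{Wo} treated the Hamming weight over Frobenius rings. In~\cite{BG} the property is established for the unit groups of many matrix rings, and a poset weight is shown to satisfy the extension theorem exactly when the poset is hierarchical. Later work deals with bimodule alphabets~\cite{GP}, metrics defined by directed graphs~\cite{EFM}, combinatorial metrics~\cite{PMF}, weighted posets~\cite{XKH}, and the rank metric~\cite{GS}. Dyshko~\cite{Dy} determined the lengths for which the theorem holds for additive codes. In all of these results the form of the weight or of the group is prescribed in advance.

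In this paper we prescribe no such form. We answer Goldberg's question over $\F_2$ for all completely reducible groups, and thus in particular for all irreducible ones (Theorem~\ref{T-main}). The irreducible groups with the local-global property are the isometry groups of the following five kinds of weights: the weight that is constant on nonzero vectors, the Hamming weight on two blocks of equal size, the Hamming weight on the even-weight code of odd length, a nondegenerate quadratic form, and the norm $\F_{q^2}\to\F_q$ with $q$ even. The completely reducible ones are their direct products. Since the property passes to invariant subspaces, this also determines every binary weight satisfying the extension theorem on the socle of the ambient space. Additive codes over $\F_{2^s}$ are included, as they are $\F_2$-linear. We do not classify the groups that fail to be completely reducible, nor those over larger fields; see Remark~\ref{R-limits}.

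The closest earlier classification known to us is Cherlin's determination of the primitive affine permutation groups of relational complexity two~\cite{Ch}. His hypothesis is stronger than ours, because it requires the extension of isometries between arbitrary subsets and not only of linear ones. The anisotropic planes appear in his work, as does the idea of using maps that interchange two points in order to generate the group by involutions.

Section~\ref{S-exa} presents the groups, and Section~\ref{S-basic} derives first consequences of the local-global property. Sections~\ref{S-stab} and~\ref{S-notrans} contain the main work. They show that, apart from the norm, the property forces the existence of a transvection. In the final section we complete the classification with the aid of McLaughlin's theorem~\cite{McL} on groups generated by transvections.

\section{Motivation and Examples}\label{S-exa}

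In this section we define the local-global property, verify it for the groups in our list, and exclude three nearby candidates.

Throughout, $V$ is a finite-dimensional vector space over $\F_2$, and groups act on the right. For $g\in\GL(V)$ put
\[
 \delta_g=g+1,\qquad F_g=\ker\delta_g,\qquad A_g=V\delta_g .
\]
Note that $\delta_{gh}=\delta_g+\delta_h+\delta_g\delta_h$. The \emph{rank} of $g$ is $\dim A_g$, and a \emph{transvection} is an element of rank one. We write $[X,H]$ for the span of the sets $X\delta_h$, $h\in H$.

\begin{defi}[{\cite[Def.~2.2]{BG}}]
Let $G\le\GL(V)$. A linear map $f:\cC\to V$ on a subspace $\cC\subseteq V$ is \emph{local} if $f(x)\in xG$ for all $x\in\cC$. The group $G$ has the \emph{local-global property} if every local map is the restriction of an element of $G$.
\end{defi}

By a \emph{weight} we mean any function $w$ on $V$. Let $G$ be its group of linear isometries. We say that $w$ \emph{satisfies the extension theorem} if every injective $w$-preserving linear map from a subspace to $V$ extends to an element of $G$. In this case $G$ has the local-global property, and its orbits on $V\setminus\{0\}$ are the level sets of $w$. Conversely, a group with the local-global property is the isometry group of the weight $x\mapsto xG$, and this weight satisfies the extension theorem. Two weights are \emph{equivalent} if some linear isomorphism matches their level sets on the nonzero vectors.

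\begin{exa}\label{E-basic}
The following irreducible groups and their weights will be called \emph{basic}.
\begin{enumerate}
\item $\GL(m,2)$ on $\F_2^m$, $m\ge1$. The weight is constant on nonzero vectors.
\item $\GL(m,2)\wr S_2$ on $\F_2^m\times\F_2^m$, $m\ge2$. The weight is the number of nonzero blocks.
\item $S_{m+1}$ on the even-weight code of length $m+1$, $m\ge4$ even, with the Hamming weight.
\item $\Or^\pm(m,2)$ on $\F_2^m$, $m\ge4$ even. The weight is a quadratic form with nondegenerate polar form.
\item $\Or^-(2,q)$ on the $\F_2$-space $\F_{q^2}$, $q=2^m\ge4$. This is the dihedral group of order $2(q+1)$ consisting of the maps $x\mapsto\lambda x$ and $x\mapsto\lambda x^q$ with $\lambda^{q+1}=1$. The weight is the norm $x^{q+1}$.
\end{enumerate}
The groups $\Or^+(4,2)$ and $\Or^-(4,2)$ also occur under (b) and (c), respectively.
\end{exa}

\begin{prop}\label{P-suff}
If $G_i\le\GL(V_i)$ are basic, then $G_1\times\dots\times G_t$ has the local-global property on $V_1\oplus\dots\oplus V_t$.
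\end{prop}

\begin{proof}
For a local map $f$, the $i$-th component of $f(x)$ vanishes exactly when that of $x$ does. Hence $f$ induces local maps on the components, and we may assume $t=1$; compare~\cite[Rem.~6.8]{BG}. Case~(a) is clear, (c) follows from MacWilliams' theorem, and (d) is Witt's theorem~\cite[Thm.~7.4]{Ta}.

Case (b) is due to Dyshko~\cite{Dy}. Let $K_i$ and $K_i'$ consist of the $x\in\cC$ for which the $i$-th block of $x$, respectively of $f(x)$, is zero. Then $K_1\cup K_2=K_1'\cup K_2'$ and $K_1\cap K_2=K_1'\cap K_2'=0$. A subspace contained in a union of two subspaces lies in one of them. Thus we may assume $K_i=K_i'$, and then $f$ extends block by block.

In (e), a local map $f$ preserves the norm and hence its polar form. So $\sum\lambda_ix_i$ and $\sum\lambda_if(x_i)$ have the same norm for all $\lambda_i\in\F_q$ and $x_i\in\cC$. Only $0$ has norm $0$, and therefore $f$ extends to an $\F_q$-linear isometry on the $\F_q$-span of $\cC$. Now Witt's theorem over $\F_q$ applies.
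\end{proof}

The following facts about the groups in (e) will be used constantly.

\begin{rem}\label{R-plane}
Let $q=2^m\ge2$, where $\Or^-(2,2)=\GL(2,2)$.
\begin{enumerate}
\item The $q+1$ involutions $t$ of $\Or^-(2,q)$ are conjugate, and no two of them commute. The spaces $F_t=A_t$ have dimension $m$, and each nonzero vector lies in exactly one of them.
\item Let $K\le\GL(2m,2)$ be cyclic of order $q+1$ with $F_g=0$ for $1\ne g\in K$. Since $2$ has order $2m$ modulo $q+1$, the group $K$ is irreducible. We may therefore identify the space with $\F_{q^2}$ and $K$ with the scalars of norm one. The normalizer of $K$ consists of the maps $x\mapsto\lambda x^{2^i}$, and its involutions are precisely those of $\Or^-(2,q)$.
\end{enumerate}
\end{rem}

\begin{exa}\label{E-non}
The following groups do not have the local-global property.
\begin{enumerate}
\item The group $\Sp(m,2)$, $m\ge4$. It is transitive on nonzero vectors, so all of $\GL(m,2)$ is local.
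\item The group $S_n$, $n\ge10$ even, acting on the even-weight code modulo the all-one word. Put $t=\lfloor n/3\rfloor>n/4$. Let $M$ and $M'$ be $2\times n$ matrices in which each nonzero column occurs $t$ times and $n/2-t$ times, respectively. The nonzero words $xM$ and $xM'$ have weights $2t$ and $n-2t$, so $xM\mapsto xM'$ induces a local map. If it extended, the multiset of columns of $M'$ would be a translate of that of $M$. This forces $t=n/2-t$, which is false.
\item Any group on $(\F_2^m)^k$, $m\ge2$, $k\ge3$, that contains $\GL(m,2)^k$ and permutes the blocks transitively; compare~\cite{Dy}. Let $\lambda_1,\lambda_2,\lambda_3$ be the nonzero functionals on $\F_2^2\subseteq\F_2^m$, and let $0\ne u\in\F_2^m$. The map
\[
 (0,x,\dots,x)\longmapsto(\lambda_1(x)u,\lambda_2(x)u,\lambda_3(x)u,x,\dots,x),\qquad x\in\F_2^2,
\]
is local, because each nonzero word has exactly one zero block. It does not extend, because only the first code has a block that vanishes identically.
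\end{enumerate}
\end{exa}

\section{Basic Consequences of the Local-Global Property}\label{S-basic}

We first recall some standard facts about a finite group $H$; see~\cite[Ch.~2, 3, 5, 6]{Is}. Here $O_2(H)$ is the largest normal $2$-subgroup of $H$.
\begin{itemize}
\item[(G1)] (Baer--Suzuki) An involution outside $O_2(H)$ inverts a nontrivial element of odd order.
\item[(G2)] (Burnside) If a Sylow $2$-subgroup is abelian and equals its normalizer, then it has a normal complement.
\item[(G3)] A linear group of odd order whose nontrivial elements fix no nonzero vector has cyclic Sylow subgroups and is solvable. The Fitting subgroup of a solvable group contains its centralizer.
\end{itemize}
Recall also that a $2$-group acting on $V\ne0$ fixes a nonzero vector, so that $O_2(H)$ acts trivially on irreducible modules, and that $V=F_g\oplus A_g$ if $g$ has odd order.

For the rest of this section let $G\le\GL(V)$ have the local-global property. We write $G_W$ for the \emph{pointwise} stabilizer of a subspace $W$, and $G_x$ for the stabilizer of a vector $x$. The next lemma will be used without further mention.

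\begin{lemma}\label{L-inherit}
Each group $G_W$ has the local-global property, and so does the group induced by $G$ on an invariant subspace.
\end{lemma}

\begin{proof}
If $f:\cC\to V$ is local for $G_W$, then $x+w\mapsto f(x)+w$ is well defined on $\cC+W$ and local for $G$. Its extensions lie in $G_W$. The second statement is immediate.
\end{proof}

For $d\ne0$ put $E_d=\{y\in V\mid y+d\in yG\}$. Almost all our local maps arise in the following way.

\begin{lemma}\label{L-translate}
Let $x+Z\subseteq E_d$ be an affine subspace. Then some $h\in G$ fixes $Z+\gen d$ pointwise and maps $x$ to $x+d$. In particular, the following hold.
\begin{enumerate}
\item For $u,v\in E_d$ there is $h\in G$ with $u\delta_h=v\delta_h=d$ and $dh=d$.
\item Any two vectors in the same orbit are interchanged by an element of $G$.
\item If $E_d$ contains the set-theoretic complement of a proper subspace, then $G$ contains a transvection.
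\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_d+d=E_d$, we may assume $d\in Z$. Since $0\notin E_d$, we have $x\notin Z$. The map that fixes $Z$ and adds $d$ on $x+Z$ is linear and local, so it extends. For (a) and (b) note that sets with one or two elements are affine subspaces over $\F_2$. In (c) the set $E_d$ contains an affine hyperplane.
\end{proof}

\begin{lemma}\label{L-flip}
Let $g\in G$ and $z\in V$ with $zg\ne zg^{-1}$. Then some $h\in G$ fixes $F_g+\gen z$ pointwise and interchanges $zg$ and $zg^{-1}$. The element $gh^{-1}$ fixes $z+zg^{-1}$, and both $F_h$ and $F_{gh^{-1}}$ properly contain $F_g$. Consequently, $G$ is generated by involutions, and its nontrivial elements of least rank are involutions.
\end{lemma}

\begin{proof}
Put $d=zg+zg^{-1}$, $u=zg^{-1}$ and $v=z+zg^{-1}$. Then $ug^2=u+d$ and $vg=v+d$. Apply Lemma~\ref{L-translate}(a) to the group $G_{F_g}$. The resulting element $h$ fixes $u+v=z\notin F_g$, and $gh^{-1}$ fixes $v\notin F_g$. Hence every $g$ with $g^2\neq1$ is a product of two elements of smaller rank, and the last statement follows.
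\end{proof}

\begin{lemma}\label{L-sylow}
A Sylow $2$-subgroup $S$ of $G$ equals its normalizer.
\end{lemma}

\begin{proof}
Otherwise some $g\ne1$ of odd order normalizes $S$. In a composition series of $V$ under $S\gen g$, let $X/Y$ be the lowest factor on which $g$ is nontrivial. Then $g\in G_Y$, and $S$ is trivial on $X/Y$. Choose $x\in X$ with $xg\notin x+Y$, and $h\in G_Y$ interchanging $x$ and $xg$. The group $\gen{S,h}$ acts on $(Y+\gen{x,xg})/Y$ with its Sylow subgroup $S$ in the kernel. But $h$ acts with order two, a contradiction.
\end{proof}

\section{Stabilizers of Subspaces of Small Codimension}\label{S-stab}

In this section we study the smallest pointwise stabilizers that are not $2$-groups. They satisfy the following hypothesis.
\begin{itemize}
\item[$(*)$] $H\le\GL(V)$ has the local-global property, is not a $2$-group, and fixes the subspace $W$ pointwise. Every $g\ne1$ of odd order in $H$ has $F_g=W$.
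\end{itemize}

\begin{lemma}\label{L-star}
Assume $(*)$.
\begin{enumerate}
\item Every involution $t\in H\setminus O_2(H)$ satisfies $F_t=W\oplus A_t$ and has rank $\frac12\dim V/W$.
\item Let $W\subseteq Y\subset X$ be submodules with $X/Y$ irreducible. Let $Z$ be a normal subgroup of $H$ with $[Y,Z]=0$ and $[X,Z]\subseteq W$. Then $xZ=x+[X,Z]$ for all $x\in X\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (G1), $t$ inverts some $g\ne1$ of odd order, and $V=W\oplus A_g$. The fixed spaces of the involutions $t$ and $tg$ in $A_g$ have at least half the dimension of $A_g$ and meet trivially. So they have exactly half the dimension, and $F_t\cap A_g=A_t$.

(b) The maps $\delta_c$, $c\in Z$, induce an additive subgroup of $\Hom(X/Y,W)$. By normality it is closed under precomposition with elements of $H$. The claim follows since $x+Y$ generates the module $X/Y$.
\end{proof}

\begin{prop}\label{P-irred}
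Assume $(*)$, and let $V/W$ be irreducible. Let $Q$ be the kernel of $H$ on $V/W$, and put $D=[V,Q]\subseteq W$.
\begin{enumerate}
\item $Q=1+\Hom(V/W,D)$.
\item $H$ induces on $V/W$ the group $\Or^-(2,q)$ in its natural action, where $q^2=|V/W|$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{L-star}(b), every orbit outside $W$ is a union of cosets of $D$. So the maps in (a) are local, which proves (a).

The same observation shows that $H/Q$ has the local-global property on $V/D$. Indeed, a local map may be assumed to have $W/D$ in its domain, and then any linear lift that is the identity on $W$ is local. Thus we may assume $Q=1$. Then $O_2(H)=1$, and Lemma~\ref{L-star}(a) applies to all involutions.

Suppose that $H$ has an element of order $4$. Choose one, say $g$, with $F_g$ maximal, and write $\delta=\delta_g$. Since $\delta^2=\delta_{g^2}$, we have $\ker\delta^2=W\oplus V\delta^2$. If $\delta^3=0$, then $V\delta\subseteq W+V\delta^2$, which gives the contradiction $\delta^2=0$. Hence there is $z$ with $z\delta^3\ne0$. Take $h$ as in Lemma~\ref{L-flip}. The fixed spaces of $h$ and $gh^{-1}$ properly contain $F_g$. So these are $2$-elements by $(*)$, and their squares are trivial by the choice of $g$. Thus $h$ is an involution inverting $g$, and it commutes with $\delta^3=1+g+g^2+g^3$. As $V\delta^3\subseteq F_g\subseteq F_h$, we get $\delta_h\delta^3=\delta^3\delta_h=0$. But $z\in F_h=W\oplus A_h$, so $z\delta^3=0$, a contradiction.

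Hence the Sylow $2$-subgroups are abelian. By Lemma~\ref{L-sylow} and (G2) they have a normal complement $K$. By (G3), $H$ is solvable and its Fitting subgroup $\Phi\le K$ is cyclic and self-centralizing. Then $H/\Phi$ is abelian and generated by involutions, so $K=\Phi=\gen g$ for some $g$.

Let $0\ne z\in A_g$, and take $h$ as in Lemma~\ref{L-flip}. The element $h^{-1}ghg\in K$ fixes $z$, so $h$ inverts $g$. Then $h^2\in K$ also fixes $z$, so $h^2=1$. The elements inverting $g$ thus form a coset of $K$ consisting of involutions. Their fixed spaces in $A_g$ have dimension $m=\frac12\dim A_g$, meet pairwise trivially, and cover $A_g$. It follows that $|K|=2^m+1$. Since $H$ is generated by involutions, Remark~\ref{R-plane}(b) gives (b).
\end{proof}

For the rest of this section let $G\ne1$ have the local-global property and contain no transvection. Let $r\ge2$ be the least rank of a nontrivial element of $G$.

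A \emph{flag} $(d,\Pi)$ consists of a hyperplane $\Pi$ and a vector $0\ne d\in\Pi$. Put
\[
 R=R(d,\Pi)=\{s\in G\mid \Pi\delta_s\subseteq\gen d\}.
\]
This group acts faithfully on $\Pi$, because $G$ has no transvection. Hence it is elementary abelian. Every $1\ne s\in R$ has rank $2$ and satisfies $d\in A_s\subseteq F_s\subseteq\Pi$. Let $\theta$ be the linear map with kernel $\Pi$ and image $\gen d$. Then
\[
 \delta_s\delta_t=\omega(s,t)\,\theta\qquad(s,t\in R)
\]
defines an alternating bilinear form $\omega$ on $R$. The model for $R$ is a group of Siegel transformations of a quadratic space.

\begin{defi}
A flag is \emph{twisted} if $\omega\ne0$. A subgroup $H=G_W$ is \emph{planar} if $V=U\oplus W$, where $U$ is $H$-invariant of dimension $2r$ and $H$ acts on $U$ as $\Or^-(2,2^r)$.
\end{defi}

\begin{prop}\label{P-small}
Suppose $\dim V/W\le2r$ and $H=G_W$ is not a $2$-group. Then $\dim V/W=2r$. Moreover, either $H$ is planar, or $G$ has a twisted flag and $\tr\delta_g=0$ for all $g\in H$.
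\end{prop}

\begin{proof}
Enlarge $W$ as far as possible subject to $G_W$ not being a $2$-group. Then $(*)$ holds. Put $Q=O_2(H)$. Since $H$ is generated by involutions, some involution lies outside $Q$, and Lemma~\ref{L-star}(a) gives $\dim V/W\ge2r$. So $W$ was not enlarged, and $\dim V/W=2r$.

Let $W=V_0\subset V_1\subset\dots\subset V_k=V$ be a composition series under $H$. By $(*)$ the kernel of $H$ on each factor is $Q$. Proposition~\ref{P-irred}, applied to $V_1$, shows that $H/Q\cong\Or^-(2,q)$ for some $q=2^m$. Fix $g\in H$ of odd order whose image in $H/Q$ has order $q+1$.

\step{Step 1. Every $z\notin W$ is fixed by an involution in $H\setminus Q$.}
Let $z\in V_i\setminus V_{i-1}$. Then $zg\not\equiv zg^{-1}$ modulo $V_{i-1}$, so the element $h\in H_z$ of Lemma~\ref{L-flip} lies outside $Q$. The claim follows since $H_z$ is generated by involutions.

\smallskip
Consider a nonzero section of the module $V/W$ on which $Q$ is trivial. The fixed spaces of the $q+1$ involutions of $H/Q$ have half its dimension and meet pairwise trivially. By Step~1 they cover it, so it has dimension $2m$. Hence $r=km$, and the fixed space of $Q$ on $V/V_i$ is exactly $V_{i+1}/V_i$. In particular, the $V_i$ are the only submodules containing $W$.

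\step{Step 2. $Q$ acts trivially on $V_1$.}
Suppose not. Then the fixed space of $Q$ is $W$. Let $Z$ be the center of $Q$, and let $V_i$, $i<k$, be its fixed space. For $c\in Z$ and $n\in Q$ we have $\delta_c\delta_n=\delta_n\delta_c$, and this map vanishes on $V_{i+1}$. So $0\ne D':=[V_{i+1},Z]\subseteq W$, and Lemma~\ref{L-star}(b) yields
\begin{equation}\label{e-Z}
 \{x\delta_c\mid c\in Z\}=D'\quad\text{for all }x\in V_{i+1}\setminus V_i .
\end{equation}
If $i+1=k$, then Lemma~\ref{L-translate}(c) produces a transvection. Hence $i+2\le k$. Commutativity also gives $V_{i+2}\delta_c\delta_n\subseteq W$, and so $[V_{i+2},Z]\subseteq V_1$.

Put $X=V_{i+2}/V_i$ and $X_1=V_{i+1}/V_i$. Let $\bar H$ and $N\neq1$ be the groups induced on $X$ by $H$ and $Q$. Suppose $n\in Q$ is nontrivial on $X$. Then $x\delta_n\notin V_i$ for some $x\in V_{i+2}$, and by \eqref{e-Z}
\[
 D'=\{x\delta_n\delta_c\mid c\in Z\}=\{x\delta_c\delta_n\mid c\in Z\}\subseteq V_1\delta_n .
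\]
So $N$ is a quotient of the group induced by $Q$ on $V_1$. By Proposition~\ref{P-irred}(a) the latter is $\bigoplus_e\Hom(V_1/W,\gen e)$, where $e$ runs through a basis of $[V_1,Q]$. A summand can be nontrivial on $X$ only if $D'=\gen e$. Therefore $N$ is isomorphic to the dual of $V_1/W$ as a module for $H/Q$. In particular $C_N(g)=1$, and $|C_N(t)|=q$ for every involution $t\in\bar H\setminus N$.

Let $z\in X\setminus X_1$, and let $t\in\bar H\setminus N$ be an involution fixing $z$. For each $x\in X_1$ the vector $z+x$ is also fixed by an involution outside $N$. It has the same image in $H/Q$ as $t$, so it equals $tn$ with $n\in C_N(t)$, and then $z\delta_n=x\delta_t$. Since $x\delta_t$ takes $q$ values, the map $n\mapsto z\delta_n$ is injective on $C_N(t)$. Thus the $t$-invariant $2$-group $N_z$ meets $C_N(t)$ trivially, and so $N_z=1$. Hence every vector of $X\setminus X_1$ has a stabilizer of order $2$ in $\bar H$.

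Apply Lemma~\ref{L-flip} to $g$ and a lift of $z$. Both $h$ and $gh^{-1}$ fix vectors of $X\setminus X_1$, so $h$ induces an involution of $\bar H$ that inverts $g$ and fixes $z$. Since $C_N(g)=1$, at most $q+1$ involutions of $\bar H$ invert $g$. Each of them fixes $q^2-q$ vectors of $X\setminus X_1$. This gives $q^4-q^2\le(q+1)(q^2-q)$, which is false.

\step{Step 3. Conclusion.}
If $k=1$, then $Q=1$ by Step~2, and $H$ is planar with $U=A_g$. Let $k\ge2$. By Step~2, $H/Q$ acts on $V_1$. Choose an involution $\tau\in H/Q$ and $x\in V_1$ with $d:=x\delta_\tau\ne0$. Let $\Pi/V_{k-1}$ be the fixed space of $\tau$ on $V/V_{k-1}$, so that $\Pi$ has codimension $m$.

For $y\in\Pi\setminus V_{k-1}$, Step~1 gives an involution $t$ fixing $y+x$, and $t$ maps to $\tau$. Hence $y\delta_t=x\delta_t=d$. Thus $E_d$ contains $\Pi\setminus V_{k-1}$, and therefore an affine subspace of codimension $m+1$. Lemma~\ref{L-translate} yields $km=r\le m+1$, so $k=2$ and $m=1$.

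The two composition factors of $V/W$ are now isomorphic, whence $\tr\delta_h=0$ for all $h\in H$. Moreover $(d,\Pi)$ is a flag. Take $y$ and $t$ as above, and let $s\in H\setminus Q$ be an involution fixing $y$. Both $s$ and $t$ map to $\tau$, so $\Pi\delta_s=\Pi\delta_t=V_1\delta_\tau=\gen d$. Finally, $y\in F_s=W\oplus A_s$ and $y\delta_t\ne0$ imply $\delta_s\delta_t\ne0$. So the flag is twisted.
\end{proof}

\section{Groups without Transvections}\label{S-notrans}

Throughout this section let $G\ne1$ be completely reducible, have the local-global property, and contain no transvection. Let $r$ be as before, and put $q=2^r\ge4$. We begin with the twisted flags.

\begin{lemma}\label{L-twisted}
Let $(d,\Pi)$ be a twisted flag and $R=R(d,\Pi)$.
\begin{enumerate}
\item Some involution of $R$ lies in a planar subgroup.
\item There is no subgroup of $R$ of order $16$ on which $\omega$ is nondegenerate.
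\end{enumerate}
\end{lemma}

\begin{proof}
Here $r=2$. The map $\theta$ lies in the algebra spanned by $G$, which is semisimple. So $\theta g\theta\ne0$ for some $g\in G$, that is, $d':=dg\notin\Pi$. Let $h\in G$ interchange $d$ and $d'$, and put $\Pi'=\Pi h$ and $R'=h^{-1}Rh=R(d',\Pi')$. Then $d\notin\Pi'$, and $V=\gen{d'}\oplus X\oplus\gen d$ with $X=\Pi\cap\Pi'$. For $s\in R$ write
\[
 d'\delta_s=v_s+\varepsilon(s)d\quad(v_s\in X),\qquad x\delta_s=\varphi_s(x)d\quad(x\in X).
\]
Then $v_s$ and $\varphi_s$ are additive in $s$, and $\varepsilon$ is a quadratic form on $R$ with polar form $\omega$. For $t\in R'$ define $v'_t$, $\varphi'_t$ and $\varepsilon'(t)$ in the same way, with $d$ and $d'$ interchanged. The forms $\beta(s,t)=\varphi_s(v'_t)$ and $\beta'(s,t)=\varphi'_t(v_s)$ are bilinear, and
\begin{equation}\label{e-trace}
 \tr\delta_{st}=\tr(\delta_s\delta_t)=\beta(s,t)+\beta'(s,t)+\varepsilon(s)\varepsilon'(t).
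\end{equation}
Suppose this trace is $1$. Then $st$ is not a $2$-element, and Proposition~\ref{P-small} shows that $G_{F_s\cap F_t}$ is planar. Hence $A_s\cap F_t=0=A_t\cap F_s$. Since $A_s=\gen{d,v_s}$ has dimension two, $v_s\delta_t\ne0$. Together with the symmetric statement this gives
\begin{equation}\label{e-beta}
 \tr\delta_{st}=1\ \Longrightarrow\ \beta(s,t)=\beta'(s,t)=1 .
\end{equation}

(a) Neither $\varepsilon$ nor $\varepsilon'$ is additive. Fix $t$ with $\varepsilon'(t)=1$. Then \eqref{e-trace} is not additive in $s$, so it takes the value $1$, and the above applies.

(b) Let $R_0$ be such a subgroup. By \eqref{e-trace} and \eqref{e-beta} we have $\beta(s,t)=\beta'(s,t)$ whenever $\varepsilon(s)=0$. The zeros of $\varepsilon$ in $R_0$ generate $R_0$, so $\beta=\beta'$ on $R_0\times R'$. Fix $s\in R_0$ with $\varepsilon(s)=1$. Then $\beta(s,t)=1$ whenever $\varepsilon'(t)=1$. But the nondegenerate four-dimensional quadratic space $h^{-1}R_0h$ contains a plane on whose three nonzero elements $\varepsilon'$ equals $1$. This contradicts the additivity of $\beta$.
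\end{proof}

The next theorem is the central step of the classification.

\begin{theo}\label{T-planar}
The group $G$ has a planar subgroup, and every planar subgroup is normalized by all elements of rank $r$.
\end{theo}

\begin{proof}
Let $t$ have rank $r$. It is an involution, and $O_2(G)=1$. By (G1), $t$ inverts some $g\ne1$ of odd order. Since $tg$ is conjugate to $t$, the rank of $g$ is at most $2r$. Proposition~\ref{P-small} and Lemma~\ref{L-twisted}(a) now provide a planar subgroup.

Suppose the second statement fails. Choose a planar subgroup $H=G_W$ and a subspace $W_0\subseteq W$ such that $L=G_{W_0}$ does not normalize $H$, with $j=\dim W/W_0$ as small as possible. Then $1\le j\le r$. Let $K\le H$ be the subgroup of order $q+1$, and put $U=[V,H]$ and $V_1=U\oplus W_0$. Let $\cL$ be the set of $L$-conjugates of $H$, so that $|\cL|>1$. For $H'\in\cL$ we write $U'$ and $W'$ for the corresponding subspaces. The involutions in the members of $\cL$ form a single conjugacy class $\cI$ of $L$. Let $\ell$ be the number of members of $\cL$ containing a given element of $\cI$.

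\step{Step 1. Any two members of $\cL$ share exactly one involution.}
Let $x\in W\setminus W_0$. By minimality of $j$, the group $L_x$ normalizes $H$. It is generated by involutions, so by Remark~\ref{R-plane}(b) it induces the same group on $U$ as $H$. Its kernel on $U$ fixes a subspace of codimension $j-1<r$ and is trivial. Thus, after conjugation,
\begin{equation}\label{e-Lx}
 L_x=H'\quad\text{for all }H'\in\cL\text{ and }x\in W'\setminus W_0 .
\end{equation}
For such $x$ and any $g\in L$, Lemma~\ref{L-flip} gives the following alternative.
\begin{itemize}
\item[(A)] Either $g^2\in H'$, or $xg$ and $xg^{-1}$ are distinct and are interchanged by an involution of $H'$ that fixes $F_g$ pointwise.
\end{itemize}
The fixed space of a nontrivial element of $H'$ is contained in that of an involution of $H'$. Since $F_g\subseteq F_{g^2}$, we deduce the following.
\begin{itemize}
\item[(B)] If $g\in L$ and $g^2\ne1$, then every $H'\in\cL$ contains an involution fixing $F_g$ pointwise.
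\end{itemize}
Taking for $g$ a generator of $K$, we see that $H'$ shares an involution with $H$. Two distinct involutions of $H'$ have common fixed space $W'$ and hence determine $H'$. This proves the claim, and it follows that
\begin{equation}\label{e-count}
 |\cL|=1+(q+1)(\ell-1).
\end{equation}
If $a\in H\cap H'$ is an involution, then $W'\subseteq F_a$, $F_a\cap V_1=A_a+W_0$ and $A_a\cap W'=0$. Hence $W'\cap V_1=W_0$. By \eqref{e-Lx}, the sets $W'\setminus W_0$ are therefore disjoint subsets of $V\setminus V_1$. Counting vectors gives
\begin{equation}\label{e-cover}
 |\cL|\le q^2,\quad\text{with equality if and only if these sets cover }V\setminus V_1 .
\end{equation}

\step{Step 2. If $j=1$, then $V_1$ is $L$-invariant.}
Let $V_1'$ be an image of $V_1$ under $L$. It is a hyperplane that meets every $W'$ in $W_0$. Let $x\in W\setminus W_0$. A space $W'\neq W$ contains $x+u$ for some $0\ne u\in U$. Thus $x$ and all vectors of $x+uK$ lie outside $V_1'$. So $V_1'$ contains $uK$, which spans $U$, and $V_1'=V_1$.

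\step{Step 3. If $j\ge2$, then $V_1$ is $L$-invariant.}
First, $G$ has no twisted flag. Otherwise Lemma~\ref{L-twisted}(a) gives an involution $a\in R(d,\Pi)$ in a planar subgroup $G_Y$, and there is a second involution $s\in R(d,\Pi)$. Since $Y\subseteq F_a\subseteq\Pi$, we have $Y\delta_s\subseteq\gen d$. So $Y\cap F_s$ has codimension at most one in $Y$, and $s$ normalizes $G_Y$ by minimality of $j$. As $d\in A_a$ lies outside $Y$, this forces $Y\delta_s=0$, that is, $s\in G_Y$. But $d\in A_s\cap A_a$, contrary to Remark~\ref{R-plane}(a).

Next we show that
\begin{equation}\label{e-cent}
 g^2\in\gen a\quad\text{for all }a\in\cI\text{ and }g\in C_L(a).
\end{equation}
We may assume $a\in H$. For $x\in W\setminus W_0$ both $xg$ and $xg^{-1}$ lie in $F_a$. If they were distinct and interchanged by an involution $h\in H$, then $h\ne a$, and their sum would lie in $A_h\cap F_a=0$. So (A) gives $g^2\in C_H(a)=\gen a$.

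For $c\in\cI$ let $\Sigma_c$ be the set of elements of $\cI$ commuting with $c$. We claim that $\Sigma_c$ meets $H$, and hence each member of $\cL$, exactly once. This is clear for $c\in H$. Otherwise $c\in H'\ne H$, and conjugation by $c$ moves the involution of $H\cap H'$ to another involution of $H'$. So $cHc\ne H$, and the unique involution of $H\cap cHc$ is the only one in $H$ that commutes with $c$. By double counting and \eqref{e-count},
\[
 \mu:=|\Sigma_c|=|\cL|/\ell=q+1-q/\ell .
\]
In particular $\ell$ divides $q$. If $\ell=q$, then $|\cL|=q^2$, and $V\setminus V_1$ is $L$-invariant by \eqref{e-cover}. So suppose $\ell\le q/2$. Then $\mu$ is odd.

Call $a,c\in\cI$ \emph{distant} if they neither commute nor lie in a common member of $\cL$. For such a pair let $P=G_{F_a\cap F_c}\le L$. By (B), applied to $ac$, the group $P$ contains an involution of every $H'\in\cL$. It cannot contain two, for then $F_a\cap F_c\subseteq W'$, equality would hold by dimension, and $a,c\in H'$. Thus $|P\cap\cI|=\mu<q+1$. As $a\in P$ and the $q+1$ involutions of a planar group are conjugate, $P$ is not planar. By Proposition~\ref{P-small} it is a $2$-group. It acts by conjugation on the set $P\cap\cI$ of odd size and so has a fixed point. Hence
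\begin{equation}\label{e-distant}
 \Sigma_a\cap\Sigma_c\ne\emptyset\quad\text{for distant }a,c .
\end{equation}

Let $t\ne c$ be commuting elements of $\cI$; such pairs exist since $\cI\not\subseteq H$. Choose $H'\in\cL$ containing $t$. Then $c\notin H'$. Of the other $q$ involutions of $H'$, exactly $\ell$ lie in a member of $\cL$ together with $c$, and the remaining $q-\ell>0$ are distant from $c$. The sets $\Sigma_a$, $a\in H'\cap\cI$, are disjoint. Therefore \eqref{e-distant} gives
\begin{equation}\label{e-comm}
 |\Sigma_t\cap\Sigma_c|\le\mu-(q-\ell)=\ell+1-q/\ell .
\end{equation}

Now take a distant pair $a,c$ and $t\in\Sigma_a\cap\Sigma_c$. Suppose $s\in\Sigma_t$ commutes with neither $a$ nor $c$. By \eqref{e-cent} the group $C_L(t)/\gen t$ is abelian, so $sas=at=cac$. Then $sc$ centralizes both $a$ and $t$, and \eqref{e-cent} gives $(sc)^2\in\gen a\cap\gen t=1$, a contradiction. Hence $\Sigma_t\subseteq\Sigma_a\cup\Sigma_c$. Both $\Sigma_a$ and $\Sigma_c$ contain $t$, so \eqref{e-comm} yields
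\[
 q+1-q/\ell\le2(\ell+1-q/\ell)-1 .
\]
This says $q+q/\ell\le2\ell$, which contradicts $\ell\le q/2$.

\step{Step 4. The action of $L$ on $V_1$.}
By (A) we have $W(g+g^{-1})\subseteq U$ for all $g\in L$, so $g^2$ is trivial on $V/V_1$. If $g\ne1$ has odd order, then $A_g\subseteq V_1$. Its rank is at least $2r$ by Proposition~\ref{P-small}, so $V_1=A_g\oplus W_0$. Thus Proposition~\ref{P-irred} applies to the group induced by $L$ on $V_1$. Let $Q$ be the kernel of $L$ on $V_1/W_0$, and put $D=[V_1,Q]$. Then every member of $\cL$ is a complement to $Q$ in $L$, and $Q$ induces $1+\Hom(V_1/W_0,D)$ on $V_1$.

Suppose $D=0$. Then $L$ induces the same group on $V_1$ as $H$, so $U'=U$ for all $H'\in\cL$. Let $g$ generate $K$, and let $g'\in H'\ne H$ agree with $g$ on $V_1$. Then $g^{-1}g'$ is a nontrivial element $n$ of the group $T=\{h\in L\mid V_1\subseteq F_h,\ A_h\subseteq U\}$. For each $x$ the set $\{x\delta_h\mid h\in T\}$ is a $K$-invariant subspace of $U$. Hence $xT=x+U$ for all $x\notin F_n$, and Lemma~\ref{L-translate}(c) produces a transvection. So $D\ne0$.

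The space $U$ has $q^{2\dim D}$ images under $Q$, and each is of the form $U'$. By \eqref{e-cover} we conclude that $D=\gen e$ has dimension one and that $|\cL|=q^2$. With \eqref{e-Lx} this gives
\begin{equation}\label{e-all}
 L_y\in\cL\quad\text{and}\quad L_y\cap Q=1\qquad\text{for all }y\notin V_1 .
\end{equation}

\step{Step 5. The case $j\ge2$ is impossible.}
Let $a\in H$ be an involution. Choose $n\in Q$ with $A_an\ne A_a$, and put $c=n^{-1}an\ne a$. The spaces $A_a$ and $A_c$ are hyperplanes of $A_a+\gen e$. Since $r\ge2$, they share a vector $d\ne0$. In particular $c\notin H$, and so $F_c\ne F_a$. Hence there is $v$ with $v\delta_c=d\ne v\delta_a$. Since $F_a+V_1=V$ and $|V/V_1|\ge4$, there is $u$ with $u\delta_a=d$ such that neither $u$ nor $u+v$ lies in $V_1$.

By Lemma~\ref{L-translate}(a), some $h\in L$ satisfies $u\delta_h=v\delta_h=d$ and $dh=d$. It fixes $u+v$, so $h\notin Q$ by \eqref{e-all}. It fixes $d\in A_a$, so $h\in Qa$. Then $ha\in Q\cap L_u=1$. Thus $h=a$, contrary to $v\delta_a\ne d$.

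\step{Step 6. The case $j=1$ is impossible.}
Now $(e,V_1)$ is a flag and $Q\le R(e,V_1)$. Hence $r=2$, and $Q$ is isomorphic to the dual of $V_1/W_0$, an irreducible $K$-module of order $16$. Fix $x\in W\setminus W_0$. The map $n\mapsto x\delta_n+W_0$ is a $K$-homomorphism $Q\to V_1/W_0$. If it were zero, then $n\mapsto x\delta_n$ would be a $K$-homomorphism into the trivial module $W_0$, hence zero, contrary to \eqref{e-all}. So it is bijective. Since $x\delta_n\delta_{n'}=\omega(n,n')e$, the form $\omega$ is nondegenerate on $Q$. This contradicts Lemma~\ref{L-twisted}(b).
\end{proof}

\section{Completely Reducible Groups with the Local-Global Property}

We now prove the converse of Proposition~\ref{P-suff}. We need the following result.

\begin{theo}[McLaughlin~\cite{McL}]\label{T-McL}
Let $N\le\GL(m,2)$, $m\ge2$, be irreducible and generated by transvections. If $N\ne\GL(m,2)$, then $m\ge4$ is even and $N$ preserves a nondegenerate symplectic form. Moreover, $N$ is $\Sp(m,2)$, or $\Or^\pm(m,2)$, or $S_{m+1}$ on the even-weight code, or $S_{m+2}$ on the even-weight code modulo the all-one word.
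\end{theo}

In these representations $S_5=\Or^-(4,2)$, $S_6=\Sp(4,2)$ and $S_8=\Or^+(6,2)$.

\begin{theo}\label{T-main}
Let $V$ be a finite-dimensional vector space over $\F_2$, and let $G\le\GL(V)$ be completely reducible. Then $G$ has the local-global property if and only if
\[
 V=V_1\oplus\dots\oplus V_t\quad\text{and}\quad G=G_1\times\dots\times G_t,
\]
where $G_i$ acts on $V_i$ as one of the basic groups of Example~\ref{E-basic} and trivially on the other summands. In particular, the irreducible groups with the local-global property are exactly the basic groups.
\end{theo}

\begin{proof}
By Proposition~\ref{P-suff} it remains to prove necessity. We use induction on $\dim V$. The trivial group is a product of copies of $\GL(1,2)$, so let $G\ne1$.

\step{Step 1. A normal subgroup.}
We find a $G$-invariant decomposition $V=X\oplus V'$ with $X=U_1\oplus\dots\oplus U_k$, and a normal subgroup $N=N_1\times\dots\times N_k$, with the following properties. The group $G$ permutes the $U_i$ transitively. Each $N_i$ is irreducible on $U_i$ and trivial on $V'$ and on the other summands. Finally, $N_1$ is planar or generated by transvections.

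Suppose $G$ has no transvection, and let $H\ne H'$ be planar. By Theorem~\ref{T-planar}, an involution $c\in H'$ normalizes $H$. If $c$ is nontrivial on $[V,H]$, then it has rank $r$ there by Remark~\ref{R-plane}(b). It is then trivial on the fixed space of $H$, and so $c\in H$. This happens for at most one involution of $H'$, and the others generate $H'$. Hence $H'$ is trivial on $[V,H]$. We may therefore take for the $N_i$ the conjugates of a planar subgroup, with $U_i=[V,N_i]$, and for $V'$ their common fixed space.

Suppose $G$ contains a transvection. In a decomposition of $V$ into irreducible submodules, it is nontrivial on exactly one summand $X$. Let $V'$ be the sum of the others, and let $N$ be generated by the transvections in $G_{V'}$. By Clifford's theorem, $X$ is a direct sum of nontrivial irreducible $N$-modules $U_i$. Each transvection of $N$ is nontrivial on exactly one $U_i$. So $N$ is a direct product as required. The $U_i$ are pairwise non-isomorphic and hence are permuted transitively by $G$.

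\step{Step 2. If $k=1$, then $N$ is basic and is the group induced by $G$ on $X$.}
The induced group normalizes $N$ and is generated by involutions. In the planar case it equals $N$ by Remark~\ref{R-plane}(b).

Otherwise $N$ is listed in Theorem~\ref{T-McL}, and we check that it equals its normalizer in $\GL(X)$. Let $N\ne\GL(X)$. The normalizer permutes the centers of the transvections of $N$, that is, the nonzero vectors of the spaces $A_t$. These span $X$. Two centers are orthogonal exactly when the transvections commute, and in the orthogonal case the quadratic form equals $1$ on every center. So the normalizer preserves the forms, which settles the symplectic and orthogonal groups. Symmetric groups of degree at least $7$ have only inner automorphisms, and the centralizer of $N$ is trivial because it fixes every center.

Thus $N$ is the induced group and has the local-global property on $X$. By Example~\ref{E-non}(a) and (b) it is basic.

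\step{Step 3. If $k\ge2$, then $k=2$ and $N_i=\GL(U_i)$.}
By Example~\ref{E-non}(c) it suffices to show $N_1=\GL(U_1)$. Suppose not, so that $\dim U_1\ge4$. If $U_1\setminus\{0\}$ lay in a single $G$-orbit, then every element of $\GL(U_1)$ would be local, and $N_1$ would be normal in the simple group $\GL(U_1)$. Hence each $U_i\setminus\{0\}$ meets at least two orbits.

Let $t\in N_1$ be a nontrivial element of least rank, and let $0\ne z_1\in A_t$. Then $t$ is the only element of that rank in $N_1$ with $z_1\in A_t$. This follows from Remark~\ref{R-plane}(a) in the planar case, and otherwise holds because a symplectic transvection is determined by its center. So $G_{z_1}$ centralizes $t$ and preserves $F_t$.

Choose $0\ne z_2\in U_2$ outside $z_1G$. By Lemma~\ref{L-translate}(b), some $g\in G$ interchanges $U_1$ and $U_2$. Let $n\in N_1$ and $z=z_1+z_2$. There is $h\in G_z$ mapping $zgn$ to $z(gn)^{-1}$; this is Lemma~\ref{L-flip}, or trivial if the two vectors agree. As $h$ permutes the $U_i$ and $z_2\notin z_1G$, it fixes $z_1$ and $z_2$. Comparing $U_1$-components gives $(z_2gn)h=z_2g^{-1}$. Therefore the orbit $z_2gN_1$ is either contained in $F_t$ or disjoint from it.

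The first alternative contradicts the irreducibility of $N_1$. If $t$ is a transvection, so does the second, because the sums of two vectors of the orbit would span a nonzero invariant subspace of $F_t\cap U_1$. If $N_1$ is planar, every orbit meets $F_t$ by Remark~\ref{R-plane}(a). This proves the claim.

\step{Step 4. If $k=2$, then $G_{V'}$ contains an element interchanging $U_1$ and $U_2$.}
Let $Y\subseteq V'$ be a maximal subspace such that $G_Y$ contains such an element $g$. Suppose there is $y\in V'\setminus Y$. Then $0\ne d:=y\delta_g\in V'$. Choose independent $u,v\in U_1$ and $0\ne u'\in U_2$. The coset $gN$ contains an element fixing $u+u'$ and one fixing $v+u'$. So the affine subspace $y+u+u'+(Y+\gen{u+v})$ lies in $E_d$. Lemma~\ref{L-translate} gives $h\in G_Y$ that fixes $u+v$ and adds $d$ to $y+u+u'$. Then $h$ preserves $U_1$, and $yh=y+d=yg$. Hence $gh^{-1}$ interchanges $U_1$ and $U_2$ and fixes $Y+\gen y$ pointwise, a contradiction.

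\smallskip
In all cases $G$ and $G_{V'}$ induce the same basic group on $X$. Hence $G=G_{V'}\times G_X$, and the induction hypothesis applies to the group induced on $V'$.
\end{proof}

With Lemma~\ref{L-inherit} we obtain a statement about arbitrary binary weights.

\begin{cor}
Let $w$ be a weight on $\F_2^n$ that satisfies the extension theorem. Let $X$ be the sum of the minimal nonzero subspaces invariant under its isometry group. Then the restriction of $w$ to $X$ is equivalent to a list $(w_1(x_1),\dots,w_t(x_t))$ of basic weights.

If the isometry group is irreducible and $w$ takes at least three values on nonzero vectors, then $n$ is even, and $w$ is equivalent to the Hamming weight on the even-weight code of length $n+1$ or to the norm $\F_{2^n}\to\F_{2^{n/2}}$.
\end{cor}

\begin{proof}
The isometry group is completely reducible on $X$, so Theorem~\ref{T-main} applies. The weights in Example~\ref{E-basic}(a), (b) and (d) take at most two values on nonzero vectors.
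\end{proof}

The theorem also bears on the ring version of the problem in~\cite{BG}, for instance over $\mathbb Z_{2^s}$.

\begin{cor}
Let $R$ be a finite local Frobenius ring with residue field $\F_2$, and let $G\le\GL(n,R)$ have the local-global property for $R$-linear codes. If the image of $G$ in $\GL(n,2)$ is completely reducible, then it is a direct product of basic groups.
\end{cor}

\begin{proof}
The socle of $R^n$ is $G$-invariant and isomorphic to $\F_2^n$, and $G$ acts on it through its image in $\GL(n,2)$. Its subspaces are submodules, and $\F_2$-linear maps between them are $R$-linear. So the image has the local-global property.
\end{proof}

\begin{rem}\label{R-limits}
Neither hypothesis of Theorem~\ref{T-main} can be dropped. Without complete reducibility there are many further examples. They include $S_n$ on $\F_2^n$ for even $n$, the block triangular groups of~\cite[Sec.~5]{BG}, and all groups of order two. Over $\F_q$, every linear group of order at most $q$ has the local-global property, because a vector space over $\F_q$ is not a union of $q$ proper subspaces. Thus every absolutely irreducible group acquires the property over a sufficiently large extension field, and no comparable list can hold for all $q$.
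\end{rem}

\end{document}
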